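\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Grazing collisions for the Kac equation]{A short proof of the rate of convergence in the grazing collisions limit for the Kac equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fournier and Godinho proved that, when collisions become grazing, the solution of the Kac equation approaches that of a Fokker-Planck equation at an explicit rate in Wasserstein distance, uniformly in time. Their proof relies on a nonlinear stochastic differential equation with jumps and on Rio's central limit theorem. We give a self-contained proof based on the weak formulation, Taylor's formula and Gaussian smoothing. The same estimate bounds, uniformly in time, the error made when small collisions are replaced by a diffusion. This improves their second theorem and their bound for the particle approximation.
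\end{abstract}
\maketitle

\section{Introduction}

\subsection{The model}
Kac \cite{KAC} introduced the following model for the law $f_t$ of the velocity $v\in\R$ of a particle in a homogeneous gas:
\begin{align}\label{Kac}
\partial_tf_t(v)=\int_\R\int_{-\pi}^{\pi}\big(f_t(v')f_t(v_*')-f_t(v)f_t(v_*)\big)\beta(\theta)d\theta dv_*,
\end{align}
where $v'=v\cos\theta-v_*\sin\theta$ and $v_*'=v\sin\theta+v_*\cos\theta$. By a \textit{cross section} we mean an even function $\beta\geq0$ on $[-\pi,\pi]$ with $\int\theta^2\beta(\theta)d\theta<\infty$. It need not be integrable. Integrals in $\theta$ are over $[-\pi,\pi]$ unless otherwise stated.

We write $\la\mu,\varphi\ra=\int\varphi\,d\mu$ and $m_k(\mu)=\int v^k\mu(dv)$, and $\cP_k(\R)$ is the set of laws with a finite $k$-th moment. Errors are measured in the Wasserstein distance
$$W_2(\mu,\nu)=\inf\big\{\E[(U-V)^2]^{1/2}:\ U\sim\mu,\ V\sim\nu\big\}.$$

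\subsection{Grazing collisions}
When $\theta^2\beta(\theta)d\theta$ tends to the Dirac mass at $0$, equation \eqref{Kac} turns into
\begin{align}\label{FP}
\partial_tg_t=\frac{\cE}{2}\partial_v^2g_t+\frac12\partial_v(vg_t),\qquad \cE=m_2(g_0).
\end{align}
The convergence of the solutions is due to Toscani \cite{TOS}. Fournier and Godinho \cite{FG} showed that the squared distance $W_2^2$ between them is at most of order $\int\theta^4\beta(\theta)d\theta$, uniformly in time, for every initial datum in $\cP_4(\R)$. See Furioli-Pulvirenti-Terraneo-Toscani \cite{FPTT} for the inelastic model and Godinho \cite{GOD} for rates for the Boltzmann equation.

The proof in \cite{FG} represents the solution by a Poisson-driven nonlinear S.D.E., following Tanaka \cite{TAN}. It passes from this process to an Ornstein-Uhlenbeck process through two intermediate ones. The decisive step, a coupling of a Poisson integral with a Gaussian variable, is deduced from the central limit theorem in $W_2$ of Rio \cite[Theorem 4.1]{RIO}. That theorem now has other proofs. Bonis \cite{BON} and Fang-Su-Wang-Wang \cite{FSWW} combine a transport inequality with Stein's method and Hermite expansions. For i.i.d. summands, Dedecker-Merlev\`ede-Rio \cite{DMR} combine Lindeberg's method with a Tusn\'ady-type lemma for the Poisson law.

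Our proof needs no stochastic process, no uniqueness theorem and no central limit theorem. We test \eqref{Kac} against a backward solution of \eqref{FP} and expand in $\theta$. Estimating the remainder in supremum norm would lose a logarithm. To avoid this, we replace, in the remainder, the solution of \eqref{Kac} by that of \eqref{FP}, which is smooth. The cost of this replacement is controlled by the distance we are estimating. After normalization, this distance therefore satisfies $x^2\leq C(1+x)$, and so it is bounded.

\subsection{Diffusion approximation and particles}
The paper \cite{FG} contains two further theorems. In the first, the collisions with $|\theta|<\epsilon$ are replaced by a diffusion, and the squared error on $[0,T]$ is bounded by $C(1+T)\epsilon^2$. The second concerns a particle system for the resulting equation, with a factor $(1+T)^3$. Our estimate removes the factor $1+T$ from the first bound, and as a result lowers $(1+T)^3$ to $(1+T)^2$ in the second.

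\subsection{Comments}
Several ideas are borrowed. Lemma \ref{rio} is a form of Rio's inequality between $W_2$ and the Zolotarev distance \cite[Theorem 3.1]{RIO}; see also \cite{DMR} and Bo{\l}botowski-Bouchitt\'e \cite{BB}. We include its short proof. Smoothing and then feeding the unknown distance back into a Lindeberg expansion goes back to Bergstr\"om \cite{BER} and Bolthausen \cite{BOL}. The accelerated Lindeberg arguments of \cite{RIO} and \cite{DMR}, which concern sums of independent variables, are the closest to ours. Our contribution is to run such an argument directly on the Kac equation. This removes the whole reduction to independent sums, and since $\beta$ is even there is no third moment to match, hence no Poisson approximation.

In Section \ref{sdiff} we use that Maxwellian collisions commute with the Ornstein-Uhlenbeck semigroup, a classical fact (Morgenstern \cite{MOR}, Bobylev \cite{BOB}), and the usual contraction property of the Zolotarev distance. The coupling in Section \ref{spart} is that of \cite{FG}.

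\subsection{Plan of the paper}
The theorems are stated in Section \ref{sres}. Sections \ref{stest} and \ref{sgraz} contain the proof of the main one, and Sections \ref{sdiff} and \ref{spart} those of the other two. The appendix proves two routine facts on weak solutions.

\section{Results}\label{sres}

\subsection{Weak solutions}
For $\mu\in\cP_2(\R)$ and $\varphi\in C^2(\R)$ with $\varphi''$ bounded, set
\begin{multline}\label{K}
K_\beta(\mu,\varphi)=\iiint\Big[\frac{\varphi(v\cos\theta-v_*\sin\theta)+\varphi(v\cos\theta+v_*\sin\theta)}{2}-\varphi(v)\Big]\\
\beta(\theta)d\theta\,\mu(dv)\mu(dv_*).
\end{multline}
The integral converges absolutely, see \eqref{bracket}. Since $\beta$ is even, it equals the compensated expression used in \cite{FG}. One definition covers all our equations.

\begin{defi}
Let $a\geq0$, let $\beta$ be a cross section and let $f_0\in\cP_2(\R)$. Put $\cE=m_2(f_0)$ and $L\varphi(v)=\frac12(\cE\varphi''(v)-v\varphi'(v))$. A family of laws $(f_t)_{t\geq0}$ with locally bounded second moments solves $(E_{a,\beta})$ if, for all $\varphi\in C_b^2(\R)$ and $t\geq0$,
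\begin{align}\label{weak}
\la f_t,\varphi\ra=\la f_0,\varphi\ra+\int_0^t\big[a\la f_s,L\varphi\ra+K_\beta(f_s,\varphi)\big]ds.
\end{align}
\end{defi}

Thus \eqref{Kac} is $(E_{0,\beta})$ and \eqref{FP} is $(E_{1,0})$. The equations below are well-posed, see \cite{TV,FG}, but our proofs apply to any solutions. We always assume $\cE>0$, since otherwise $f_t=\delta_0$ for all $t$. The letter $C$ denotes universal constants from now on.

\subsection{Rate for grazing collisions}
The main theorem is \cite[Theorem 2.3]{FG}. It is stated there for each member $\beta_\epsilon$ of a family of cross sections; we drop the index.

\begin{theo}\label{main}
Let $\beta$ be a cross section with $\int\theta^2\beta(\theta)d\theta=1$. Let $(f_t)_{t\geq0}$ and $(g_t)_{t\geq0}$ solve \eqref{Kac} and \eqref{FP}, with $f_0=g_0\in\cP_4(\R)$. Then
$$\sup_{t\geq0}W_2^2(f_t,g_t)\leq C\,\frac{m_4(f_0)}{\cE}\int\theta^4\beta(\theta)d\theta.$$
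\end{theo}

\subsection{Error of the diffusion approximation}
Given a cross section $\beta$ and $\epsilon\in(0,1)$, we put
\begin{align}\label{split}
\beta_0=\beta\one_{|\theta|<\epsilon},\qquad\beta_1=\beta\one_{|\theta|\geq\epsilon},\qquad a=2\int(1-\cos\theta)\beta_0(\theta)d\theta,
\end{align}
and $B=\int\theta^2\beta(\theta)d\theta$. The approximation of \eqref{Kac} studied in \cite{FG} is $(E_{a,\beta_1})$.

\begin{theo}\label{diff}
Let $(f_t)_{t\geq0}$ and $(f_t^\epsilon)_{t\geq0}$ solve \eqref{Kac} and $(E_{a,\beta_1})$, with $f_0=f_0^\epsilon\in\cP_4(\R)$. Then
$$\sup_{t\geq0}W_2^2(f_t,f_t^\epsilon)\leq C\,\frac{m_4(f_0)}{\cE}\,\epsilon^2.$$
\end{theo}

The bound of \cite[Theorem 2.5]{FG} on $[0,T]$ is $\epsilon^2\min(1+T,1/\int\theta^2\beta_0(\theta)d\theta)$, up to a constant depending on $\cE$, $m_4(f_0)$ and $B$. It follows from ours because this minimum is at least $\min(1,1/B)$.

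\subsection{Particle approximation}
With the notation \eqref{split}, consider $n$ particles with i.i.d. initial velocities of law $f_0$. Between jumps, they follow independent Ornstein-Uhlenbeck processes with generator $aL$. At rate $\beta_1(\theta)d\theta$, each particle $i$ picks $j$ uniformly in $\{1,\dots,n\}$ and changes its velocity $V^i$ to $V^i\cos\theta-V^j\sin\theta$. Let $\mu_t^{n,\epsilon}$ be the empirical measure of this system, and $\mu_t^n$ that of $n$ i.i.d. variables of law $f_t$. The next statement implies \cite[Theorem 2.7]{FG}.

\begin{theo}\label{part}
Let $(f_t)_{t\geq0}$ solve \eqref{Kac} with $f_0\in\cP_4(\R)$. For all $T>0$, $n\geq2$ and $\epsilon\in(0,1)$,
$$\sup_{[0,T]}\E\big[W_2^2(f_t,\mu_t^{n,\epsilon})\big]\leq C(1+BT)^2\Big(\frac{m_4(f_0)}{\cE}\epsilon^2+\sup_{[0,T]}\E\big[W_2^2(f_t,\mu_t^n)\big]\Big).$$
\end{theo}

\section{Test functions}\label{stest}

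The three theorems are invariant under dilation of the velocities, so \textit{we assume from now on that $\cE=1$}. We write $\|\cdot\|$ for the supremum norm.

We use the following standard facts, proved in the appendix. A solution of $(E_{a,\beta})$ satisfies $m_2(f_t)=1$, and $m_4(f_t)\leq3m_4(f_0)$ if $a=0$. Moreover,
\begin{align}\label{time}
\la f_t,\varphi_t\ra=\la f_0,\varphi_0\ra+\int_0^t\big[\la f_s,\partial_s\varphi_s+aL\varphi_s\ra+K_\beta(f_s,\varphi_s)\big]ds
\end{align}
whenever $\varphi\in C^{1,2}([0,t]\times\R)$ is such that $\varphi_s''(v)$ and $\partial_s\varphi_s(v)/(1+v^2)$ are bounded.

Let $\cH$ be the set of $\chi\in C^1(\R)$ such that $\chi'$ is $1$-Lipschitz and $|\chi'(0)|\leq2$, and put
$$\zeta(\mu,\nu)=\sup_{\chi\in\cH}\la\mu-\nu,\chi\ra.$$

\begin{lemme}\label{rio}
If $m_2(\mu)=m_2(\nu)=1$, then $W_2^2(\mu,\nu)\leq4\zeta(\mu,\nu)$.
\end{lemme}

\textbf{Proof.}
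Let $U,V:(0,1)\to\R$ be the quantile functions of $\mu$ and $\nu$, seen as random variables, and let $Z=(U+V)/2$ and $N=(U-V)/2$. Since $U$ and $V$ are nondecreasing, $|N(\alpha)-N(\alpha')|\leq|Z(\alpha)-Z(\alpha')|$ for all $\alpha,\alpha'$. Hence $N=\chi'(Z)$ for some $\chi$ whose derivative is $1$-Lipschitz on $\R$. Taking expectations in $|\chi'(0)|\leq|N|+|Z|\leq|U|+|V|$ shows that $\chi\in\cH$. By Taylor's formula,
$$\chi(U)-\chi(V)=\chi(Z+N)-\chi(Z-N)\geq2N\chi'(Z)-N^2=\tfrac14(U-V)^2,$$
and we take expectations. \hfill$\square$
\medskip

Let $G$ be a standard Gaussian variable and let
$$P_\tau\chi(v)=\E\big[\chi\big(e^{-\tau/2}v+\sqrt{1-e^{-\tau}}\,G\big)\big]$$
be the Ornstein-Uhlenbeck semigroup, so that $\partial_\tau P_\tau\chi=LP_\tau\chi$. We denote by $\mu P_\tau$ the law of $e^{-\tau/2}V+\sqrt{1-e^{-\tau}}\,G$, where $V\sim\mu$ is independent of $G$. If $m_2(\mu)=1$, then $m_2(\mu P_\tau)=1$ and
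\begin{align}\label{cost}
W_2^2(\mu,\mu P_\tau)\leq(1-e^{-\tau/2})^2+1-e^{-\tau}=2(1-e^{-\tau/2})\leq\tau.
\end{align}
Finally, $\gamma_u$ is the centered Gaussian density with variance $u$, and $\gamma_0=\delta_0$.

\begin{lemme}\label{smooth}
Let $\chi\in\cH$, $\tau>0$ and $\varphi=P_\tau\chi$. For $u\geq0$ and $k=0,1,2,3$,
$$|\varphi'(0)|\leq3e^{-\tau/2}\qquad\text{and}\qquad\|\varphi^{(2+k)}*\gamma_u\|\leq Ce^{-\tau}(\tau+u)^{-k/2}.$$
\end{lemme}

\textbf{Proof.}
The first bound follows from $\varphi'(0)=e^{-\tau/2}\E[\chi'(\sqrt{1-e^{-\tau}}\,G)]$. For the second, write $\varphi''*\gamma_u=e^{-\tau}\chi''(e^{-\tau/2}\,\cdot)*\gamma_w$ with $w=e^\tau-1+u\geq\tau+u$. Then use that $|\chi''|\leq1$ a.e. and that $\int|\gamma_w^{(k)}|\leq Cw^{-k/2}$ by scaling. \hfill$\square$

\section{The grazing limit}\label{sgraz}

Theorem \ref{main} rests on the following comparison of $K_\beta$ with $L$. We state it in a form that also serves in Section \ref{sdiff}.

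\begin{prop}\label{key}
Let $\beta$ be a cross section, put $q=\int\theta^4\beta(\theta)d\theta$, and assume that $|\int\theta^2\beta(\theta)d\theta-1|\leq q$. Let $(f_s)_{s\geq0}$ and $(g_s)_{s\geq0}$ be laws with second moment $1$, such that each $g_s$ is of the form $\nu_sP_s$ for some law $\nu_s$. Put
$$M=\sup_{s\geq0}m_4(f_s)\geq1,\qquad D=\sup_{s\geq0}W_2(f_s,g_s)\leq2,$$
and assume $M<\infty$. For all $t,\delta>0$, there is a continuous function $r$ on $[0,t]$ with
$$\int_0^tr(s)ds\leq CMq\Big(1+\frac{D}{\sqrt\delta}\Big)$$
such that, for all $\chi\in\cH$ and $s\in[0,t]$, the function $\varphi_s=P_{t-s+\delta}\chi$ satisfies
$$\big|K_\beta(f_s,\varphi_s)-\la f_s,L\varphi_s\ra\big|\leq r(s).$$
\end{prop}

We first deduce the theorem.
\medskip

\textbf{Proof of Theorem \ref{main}.}
Formula \eqref{time} for $g$, with the test function $P_{t-s}\chi$ and $\chi\in C_b^2(\R)$, gives $g_t=f_0P_t$. Thus Proposition \ref{key} applies, with $M\leq3m_4(f_0)$. Formula \eqref{time} for $f$, with $\varphi_s=P_{t-s+\delta}\chi$ and $\chi\in\cH$, reads
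$$\la f_tP_\delta-g_tP_\delta,\chi\ra=\int_0^t\big[K_\beta(f_s,\varphi_s)-\la f_s,L\varphi_s\ra\big]ds.$$
Consequently, for all $t,\delta>0$,
\begin{align}\label{zeta}
\zeta(f_tP_\delta,g_tP_\delta)\leq CMq\Big(1+\frac{D}{\sqrt\delta}\Big).
\end{align}
By \eqref{cost} and Lemma \ref{rio}, $W_2(f_t,g_t)\leq2\sqrt\delta+2\zeta(f_tP_\delta,g_tP_\delta)^{1/2}$. Taking the supremum over $t$, we find
$$D^2\leq8\delta+CMq\Big(1+\frac{D}{\sqrt\delta}\Big).$$
Choose $\delta=Mq$. The finite number $x=D/\sqrt{Mq}$ then satisfies $x^2\leq C(1+x)$, so it is bounded by a universal constant. Hence $D^2\leq CMq$, which is the claim. \hfill$\square$
\medskip

\textbf{Proof of Proposition \ref{key}.}
Fix $s$ and $\chi$, put $\tau=t-s+\delta$ and $\varphi=P_\tau\chi$, and let $V\sim f_s$. We set
$$A=|\varphi'(0)|+\|\varphi''\|+\|\varphi'''\|,\qquad S=\sup_{c\in[1/2,1],\ h\in\R}\big|\E[\varphi^{(4)}(cV+h)]\big|.$$

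\underline{Step 1}: we show that
\begin{align}\label{taylor}
\big|K_\beta(f_s,\varphi)-\la f_s,L\varphi\ra\big|\leq Cq(A+MS).
\end{align}
For a given $\theta$, let $c=\cos\theta$, $\Phi(h)=\E[\varphi(cV+h)]$ and $X=\xi V_*\sin\theta$, where $V_*\sim f_s$ and $\xi$ is an independent uniform sign. By \eqref{K},
$$K_\beta(f_s,\varphi)=\int\big(\E[\Phi(X)]-\E[\varphi(V)]\big)\beta(\theta)d\theta.$$
We have $\E[X]=\E[X^3]=0$, $\E[X^2]=\sin^2\theta$ and $\E[X^4]\leq M\theta^4$. Hence
$$\Big|\E[\Phi(X)]-\Phi(0)-\frac{\sin^2\theta}{2}\Phi''(0)\Big|\leq\theta^4(A+MS).$$
Indeed, if $|\theta|\leq1$, then $c\geq1/2$, so $\|\Phi^{(4)}\|\leq S$, and we expand $\Phi$ to fourth order. If $|\theta|>1$, the second order expansion bounds the left side by $\|\Phi''\|\leq A$. Next, since $\E[V^2]=1$,
\begin{gather*}
\big|\Phi(0)-\E[\varphi(V)]+(1-c)\E[V\varphi'(V)]\big|\leq(1-c)^2A,\\
\big|\Phi''(0)-\E[\varphi''(V)]\big|\leq(1-c)A,
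\end{gather*}
and both $|\E[V\varphi'(V)]|$ and $|\E[\varphi''(V)]|$ are at most $A$. As $1-c=\theta^2/2+O(\theta^4)$ and $\sin^2\theta=\theta^2+O(\theta^4)$, these inequalities give
$$\big|\E[\Phi(X)]-\E[\varphi(V)]-\theta^2\la f_s,L\varphi\ra\big|\leq C\theta^4(A+MS).$$
We integrate against $\beta$. Since $|\int\theta^2\beta(\theta)d\theta-1|\leq q$ and $|\la f_s,L\varphi\ra|\leq A$, we obtain \eqref{taylor}.
\medskip

\underline{Step 2}: we bound $S$ by replacing $f_s$ with $g_s$. Couple $V$ with $Y\sim g_s$ so that $\E|V-Y|\leq D$, and let $c\in[1/2,1]$. Since $g_s=\nu_sP_s$, the law of $cY$ is the convolution of some law with $\gamma_u$, where $u=c^2(1-e^{-s})$. Therefore
$$\big|\E[\varphi^{(4)}(cV+h)]\big|\leq\big|\E[\varphi^{(4)}(cY+h)]\big|+D\|\varphi^{(5)}\|\leq\|\varphi^{(4)}*\gamma_u\|+D\|\varphi^{(5)}\|.$$
Moreover $4(\tau+u)\geq t-s+1-e^{-s}\geq1-e^{-t}$. Lemma \ref{smooth} thus yields
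$$S\leq C\Big(\frac{e^{-\tau}}{1-e^{-t}}+\frac{D}{\tau^{3/2}}\Big).$$

\underline{Step 3}: conclusion. Lemma \ref{smooth} also gives $A\leq Ce^{-\tau/2}(1+\tau^{-1/2})$, so we may take
$$r(s)=CMq\Big(e^{-\tau/2}(1+\tau^{-1/2})+\frac{e^{-\tau}}{1-e^{-t}}+\frac{D}{\tau^{3/2}}\Big),\qquad\tau=t-s+\delta.$$
The integrals over $s\in[0,t]$ of the three terms in parentheses are at most $2+\sqrt{2\pi}$, $1$ and $2D/\sqrt\delta$ respectively. \hfill$\square$

\section{Small collisions replaced by a diffusion}\label{sdiff}

We now prove Theorem \ref{diff}. The point is that the large collisions do not amplify the error caused by the small ones. With the notation \eqref{split}, put $\Lambda=\int\beta_1(\theta)d\theta<\infty$. For two laws $\mu$ and $\nu$, define the measure $Q(\mu,\nu)$ by
$$\la Q(\mu,\nu),\varphi\ra=\iiint\varphi(v\cos\theta-v_*\sin\theta)\beta_1(\theta)d\theta\,\mu(dv)\nu(dv_*),$$
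so that $K_{\beta_1}(\mu,\varphi)=\la Q(\mu,\mu)-\Lambda\mu,\varphi\ra$. The map $Q$ is $\Lambda$-Lipschitz in each argument for the total variation norm. Hence the cutoff equation
\begin{align}\label{cut}
\partial_uF_u=Q(F_u,F_u)-\Lambda F_u
\end{align}
has a unique solution $u\mapsto T_u\mu$ among laws for each initial law $\mu$, given by Wild's series \cite{WIL}. If $a=0$, both $f$ and $f^\epsilon$ solve \eqref{cut}, so they coincide. Otherwise, changing $t$ to $t/a$ and $\beta$ to $\beta/a$, we may assume that $a=1$.
\medskip

\underline{Step 1}: two properties of $Q$. If $G$ and $G_*$ are independent standard Gaussian variables, then $G\cos\theta-G_*\sin\theta$ is standard Gaussian. This gives
\begin{align}\label{comm}
Q(\mu,\nu)P_\tau=Q(\mu P_\tau,\nu P_\tau).
\end{align}
Next, let $\mu,\nu\in\cP_2(\R)$ have the same mean. Subtracting a linear function from $\psi$, we see that $\la\mu-\nu,\psi\ra\leq\ell\,\zeta(\mu,\nu)$ whenever $\psi'$ is $\ell$-Lipschitz. For $\chi\in\cH$, apply this to $\chi(v\cos\theta-v_*\sin\theta)$, first in $v$ with $\ell=\cos^2\theta$ and then in $v_*$ with $\ell=\sin^2\theta$. We get
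\begin{align}\label{contr}
\la Q(\mu,\mu)-Q(\nu,\nu),\chi\ra\leq\Lambda\zeta(\mu,\nu).
\end{align}

\underline{Step 2}: Proposition \ref{key} applies to $\beta_0$, $(f_s)$ and $g_s=f_s^\epsilon$. Let $q=\int\theta^4\beta_0(\theta)d\theta$. From $a=1$ and $0\leq\theta^2-2(1-\cos\theta)\leq\theta^4/12$, we get
$$0\leq\int\theta^2\beta_0(\theta)d\theta-1\leq q/12.$$
In particular $q\leq\epsilon^2(1+q/12)$, whence $q\leq2\epsilon^2$. Also $M\leq3m_4(f_0)$.

By \eqref{time} with the test function $P_{t-s}\chi$, $\chi\in C_b^2(\R)$, and by \eqref{comm}, the map $u\mapsto f_u^\epsilon P_{t-u}$ solves \eqref{cut} on $[0,t]$. By \eqref{comm}, so does $u\mapsto(T_uf_0)P_t$. Both start from $f_0P_t$. Hence $f_t^\epsilon=(T_tf_0)P_t$, which is of the required form.
\medskip

\underline{Step 3}: conclusion. Fix $t,\delta>0$ and let $r$ be given by Proposition \ref{key}. For $u\in[0,t]$, put
$$F_u=f_uP_{t-u+\delta},\qquad F_u^\epsilon=f_u^\epsilon P_{t-u+\delta},\qquad z(u)=\zeta(F_u,F_u^\epsilon).$$
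The test function $v$ shows that $f_u$ and $f_u^\epsilon$ both have mean $e^{-bu}m_1(f_0)$, where $b=\int(1-\cos\theta)\beta(\theta)d\theta$. So $F_u$ and $F_u^\epsilon$ have the same mean. Let $\chi\in\cH$ and $\varphi_s=P_{t-s+\delta}\chi$. We apply \eqref{time} with $e^{\Lambda s}\varphi_s$ to $f$ and to $f^\epsilon$, subtract, and use \eqref{comm}:
\begin{align*}
e^{\Lambda u}\la F_u-F_u^\epsilon,\chi\ra={}&\int_0^ue^{\Lambda s}\la Q(F_s,F_s)-Q(F_s^\epsilon,F_s^\epsilon),\chi\ra ds\\
&+\int_0^ue^{\Lambda s}\big[K_{\beta_0}(f_s,\varphi_s)-\la f_s,L\varphi_s\ra\big]ds.
\end{align*}
The function $z$ is bounded and lower semicontinuous, and by \eqref{contr} it satisfies
$$e^{\Lambda u}z(u)\leq y(u):=\int_0^ue^{\Lambda s}\big(\Lambda z(s)+r(s)\big)ds.$$
Thus $(e^{-\Lambda u}y(u))'\leq r(u)$ a.e., and $z(t)\leq\int_0^tr(s)ds$. This is \eqref{zeta} with $g=f^\epsilon$. As in the proof of Theorem \ref{main}, it implies $D^2\leq CMq\leq Cm_4(f_0)\epsilon^2$. \hfill$\square$

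\section{The particle system}\label{spart}

We deduce Theorem \ref{part} from Theorem \ref{diff} using the coupling of \cite[Section 6]{FG}. We keep the notation $Q$ and $\Lambda$, but no longer assume that $a=1$. We write $\|\cdot\|_2$ for the $L^2$ norm of a random variable.
\medskip

\underline{Step 1}: the coupling. Give the particles independent Poisson processes of marks $(s,\alpha,\theta)$, with intensity $ds\,d\alpha\,\beta_1(\theta)d\theta$ and $\alpha\in(0,1)$. At such a mark, let the particle use as its partner's velocity the $\alpha$-quantile of $\mu_{s-}^{n,\epsilon}$. This realizes the system of Section \ref{sres}. Define $\bar V^i$ with the same initial value, Brownian motion and marks as $V^i$, but using the $\alpha$-quantile of $f_s^\epsilon$.

The processes $\bar V^i$ are i.i.d. Conditioning on the last jump, their law $p_t$ satisfies
$$p_t=e^{-\Lambda t}f_0P_{at}+\int_0^te^{-\Lambda(t-s)}Q(p_s,f_s^\epsilon)P_{a(t-s)}ds.$$
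By \eqref{time} with $e^{\Lambda s}P_{a(t-s)}\chi$, $\chi\in C_b^2(\R)$, the family $f^\epsilon$ solves the same linear equation. Gr\"onwall's lemma in total variation gives $p_t=f_t^\epsilon$.
\medskip

\underline{Step 2}: the estimate. Let $\bar\mu_t$ be the empirical measure of the $\bar V_t^i$, and put
$$w(t)=\frac1n\sum_{i=1}^n\E[(V_t^i-\bar V_t^i)^2],\qquad\sigma=\sup_{[0,T]}\|W_2(\bar\mu_t,f_t^\epsilon)\|_2.$$
The function $w$ is locally bounded, and $\|W_2(\mu_t^{n,\epsilon},f_t^\epsilon)\|_2\leq\sqrt{w(t)}+\sigma$ on $[0,T]$. Let $d=\int\sin^2\theta\,\beta_1(\theta)d\theta\leq B$. Since $\beta_1$ is even and the quantile coupling is optimal for $W_2$, we have, a.e. on $[0,T]$,
$$w'(t)=-(a+d)w(t)+d\,\E\big[W_2^2(\mu_t^{n,\epsilon},f_t^\epsilon)\big]\leq B\big(\sigma^2+2\sigma\sqrt{w(t)}\big).$$
As $w(0)=0$, the number $w^*=\sup_{[0,T]}w$ satisfies $w^*\leq BT(\sigma^2+2\sigma\sqrt{w^*})$, whence $\sqrt{w^*}\leq(1+2BT)\sigma$. With $D=\sup_{t\geq0}W_2(f_t,f_t^\epsilon)$, we conclude that
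$$\sup_{[0,T]}\|W_2(f_t,\mu_t^{n,\epsilon})\|_2\leq D+2(1+BT)\sigma.$$
Finally, taking $n$ independent copies of an optimal coupling of $f_t$ and $f_t^\epsilon$ shows that $\sigma\leq2D+\sup_{[0,T]}\|W_2(f_t,\mu_t^n)\|_2$. Theorem \ref{diff} bounds $D$ and ends the proof. \hfill$\square$

\appendix
\section{Two facts on weak solutions}

Both facts are classical, and we keep the normalization $\cE=1$. Let $R=(v^2+v_*^2)^{1/2}$. Differentiating $\theta\mapsto\varphi(v\cos\theta-v_*\sin\theta)$ twice shows that the bracket in \eqref{K} is bounded in absolute value by
\begin{align}\label{bracket}
\theta^2\Big(R|\varphi'(0)|+R^2\sup_{[-R,R]}|\varphi''|\Big).
\end{align}

\subsection{Energy and time-dependent test functions}

\begin{lemme}
Any solution of $(E_{a,\beta})$ satisfies $m_2(f_t)=1$ and \eqref{time}.
\end{lemme}

\textbf{Proof.}
Let $\varphi\in C^2(\R)$ with $\varphi''$ bounded, and let $\rho\in C_c^\infty(\R)$ equal $1$ near $0$. The functions $\varphi(v)\rho(v/n)$ have uniformly bounded second derivatives. By \eqref{bracket} and dominated convergence, \eqref{weak} thus holds for $\varphi$. The choice $\varphi(v)=v^2$ gives $\frac{d}{dt}m_2(f_t)=a(1-m_2(f_t))$, so $m_2(f_t)=1$.

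Since $t\mapsto f_t$ is weakly continuous with constant second moment, $t\mapsto\la f_t,\psi\ra$ is continuous for every continuous $\psi$ of at most quadratic growth. For $u<u'$,
$$\la f_{u'},\varphi_{u'}\ra-\la f_u,\varphi_u\ra=\int_u^{u'}\big[\la f_u,\partial_s\varphi_s\ra+a\la f_s,L\varphi_{u'}\ra+K_\beta(f_s,\varphi_{u'})\big]ds.$$
We sum over a subdivision of $[0,t]$ and let its mesh tend to $0$. Dominated convergence gives \eqref{time}. \hfill$\square$

\subsection{The fourth moment}

\begin{lemme}
Any solution of \eqref{Kac} with $f_0\in\cP_4(\R)$ satisfies $m_4(f_t)\leq3m_4(f_0)$.
\end{lemme}

\textbf{Proof.}
Let $\psi_n\in C^2(\R_+)$ satisfy $0\leq\psi_n''\leq2$, equal $x^2$ on $[0,n]$ and be affine on $[n+1,\infty)$. The function $\varphi_n(v)=\psi_n(v^2)$ has a bounded second derivative. By Taylor's formula and then convexity, its bracket in \eqref{K} is at most
\begin{multline*}
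\psi_n(v^2\cos^2\theta+v_*^2\sin^2\theta)+4\theta^2v^2v_*^2-\psi_n(v^2)\\
\leq\sin^2\theta\,\big(\varphi_n(v_*)-\varphi_n(v)\big)+4\theta^2v^2v_*^2.
\end{multline*}
Hence $K_\beta(f_s,\varphi_n)\leq4\int\theta^2\beta(\theta)d\theta$, and $m_4(f_t)$ is locally bounded by Fatou's lemma. Since $|\varphi_n''(v)|\leq12v^2$, the bound \eqref{bracket} now lets us pass to the limit in \eqref{weak}, which therefore holds for $v^4$. This gives
$$\frac{d}{dt}m_4(f_t)=2\big(3-m_4(f_t)\big)\int\cos^2\theta\sin^2\theta\,\beta(\theta)d\theta.$$
Thus $m_4(f_t)\leq\max(3,m_4(f_0))\leq3m_4(f_0)$, because $m_4(f_0)\geq1$. \hfill$\square$

\end{document}
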